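# Promised Distances Beyond Treewidth: Tight Bounds for Voronoi Problems in Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many clustering, covering and packing problems ask for $k$ sites in an edge-weighted graph, where every vertex is served by its nearest site. Marx and Pilipczuk (ESA 2015) solved a broad family of such problems in time $n^{O(\sqrt k)}$ on planar graphs. The separators behind their algorithm can cease to exist once a single vertex is added to a planar graph.

We extend the $n^{O(\sqrt k)}$ bound to every class that excludes a fixed minor. The result covers $k$-Median, $k$-Center, packing of connected sets and Directed Steiner Tree. We also answer two questions of Bonnet, Cabello, Mohar and Pérez-Rosés on recognizing Voronoi diagrams with overlapping cells. We solve this problem in time $n^{\mathrm{tw}+O(1)}$ on graphs of treewidth $\mathrm{tw}$, and in time $n^{O(\sqrt k)}$ on planar and, more generally, minor-free graphs. Under the Exponential Time Hypothesis (ETH), both exponents are optimal up to constant factors.

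## 1 Introduction

Assigning each point to its nearest representative is the basic step of center-based clustering and facility location. In an edge-weighted graph, a choice of $k$ representatives, or *sites*, divides the vertices into cells, which form the *Voronoi diagram* of the sites. Problems such as $k$-Median and $k$-Center ask for the best such diagram. Exhaustive search finds it in time $n^{O(k)}$. On general graphs the ETH excludes time $n^{o(k)}$, since Dominating Set is a special case [4].

**Voronoi Separators in Planar Graphs.** Marx and Pilipczuk [12], building on geometric approximation schemes such as [11], reduced the exponent to $O(\sqrt k)$ on planar graphs. They showed that every solution is split evenly by $O(\sqrt k)$ shortest paths, each of which leads from a vertex to its nearest site. Their algorithm guesses these paths and recurses.

**Excluded Minors.** This separator theorem is false for minor-free graphs. Take a huge grid with $k$ widely spaced sites, and join one new vertex to all others by very short edges. Shortest paths now have at most three vertices, so $O(\sqrt k)$ of them cannot split the sites evenly. To our knowledge, no $n^{o(k)}$ algorithm was known for weighted $k$-Median or $k$-Center under an arbitrary excluded minor.

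We treat these problems in a common form. A *site* $o$ has a nonempty connected vertex set $V(o)$, an *anchor* $r(o)\in V(o)$ and a rational *offset* $a(o)$. Its distance from a vertex $v$ is $d(v,o)=d(v,V(o))+a(o)$. Sites are drawn from a linearly ordered family $\mathcal D$, in which different sites may have the same vertex set.

For nonempty $S\subseteq\mathcal D$, let $\pi_S(v)$ be the site of $S$ nearest to $v$, with ties won by the earlier site. We call $S$ *proper* if $\pi_S(v)=o$ whenever $o\in S$ and $v\in V(o)$. When all offsets are zero, this says that the sites in $S$ are pairwise disjoint.

> **Voronoi Selection**
>
> *Input:* A connected $n$-vertex graph $G$ with positive edge lengths, a family $\mathcal D$ of sites, an integer $k\ge1$, and costs $c_v(o),\,c_{uv}(o,o')\in\mathbb Q\cup\{\infty\}$ for all vertices $v$, edges $uv$ and sites $o,o'$.
>
> *Task:* Find a proper $S\subseteq\mathcal D$ of size $k$ minimizing $\sum_v c_v(\pi_S(v))+\sum_{uv}c_{uv}(\pi_S(u),\pi_S(v))$, or report that none has finite cost.

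**The Inverse Problem.** Bonnet, Cabello, Mohar and Pérez-Rosés [3] introduced the task of recovering the sites from the cells. Here ties are not broken, so cells may overlap.

> **Inverse Voronoi**
>
> *Input:* A connected $n$-vertex graph $G$ with positive edge lengths, and distinct sets $U_1,\dots,U_k$ covering $V(G)$.
>
> *Task:* Decide whether there are vertices $s_1,\dots,s_k$ such that $U_i=\{v: d(v,s_i)=\min_j d(v,s_j)\}$ for all $i$.

They solved the problem on trees, and showed that it is NP-hard on planar graphs and W[1]-hard with respect to $k$ and to pathwidth. The first open problem in [3, Section 9] asks for an $n^{O(\mathrm{tw})}$ algorithm when cells intersect. It also raises the possibility of an $n^{O(\sqrt k)}$ algorithm on planar graphs, which they call "plausible but challenging" for overlapping cells.

**Our Contributions.** Our main result gives the square-root exponent under every excluded minor.

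**Theorem 1.** *For every graph $H$, Voronoi Selection can be solved on $H$-minor-free graphs in deterministic time $(n+|\mathcal D|)^{O_H(\sqrt k)}$.*

**Corollary 2.** *On edge-weighted $H$-minor-free graphs, the following can be solved in time $n^{O_H(\sqrt k)}$:*

- *(a) $k$-Median, $k$-Means and $k$-Center;*
- *(b) covering the most vertices by $k$ balls, where each possible center has its own radius;*
- *(c) finding $k$ vertices at pairwise distance at least a given $\delta$;*
- *(d) finding $k$ disjoint sets of maximum total weight in a given family of $n^{O(1)}$ weighted connected sets;*
- *(e) Steiner Tree and Directed Steiner Tree with $k$ terminals.*

Second, we answer both questions of [3] positively, and show that the resulting exponents cannot be improved asymptotically.

**Theorem 3.** *Inverse Voronoi can be solved (a) in time $n^{\mathrm{tw}+O(1)}$, and (b) in time $n^{O_H(\sqrt k)}$ on $H$-minor-free graphs.*

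**Theorem 4.** *Under the ETH, there is no computable $\varphi$ for which Inverse Voronoi can be solved (a) in time $\varphi(k+\mathrm{tw})\cdot n^{o(k+\mathrm{tw})}$, or (b) in time $\varphi(k)\cdot n^{o(\sqrt k)}$ on planar graphs.*

| Problem | Graphs | Running time | Excluded under the ETH |
|---|---|---|---|
| Voronoi Selection, polynomially many sites | $H$-minor-free | $n^{O_H(\sqrt k)}$ | $n^{o(\sqrt k)}$, already for planar $k$-Center [8] |
| Inverse Voronoi | treewidth $\mathrm{tw}$ | $n^{\mathrm{tw}+O(1)}$ | $n^{o(k+\mathrm{tw})}$ |
| Inverse Voronoi | $H$-minor-free | $n^{O_H(\sqrt k)}$ | $n^{o(\sqrt k)}$, already on planar graphs |

Our starting point is the treewidth algorithm of Ganian, Vasilakis and Wietheger [9] for Minimum Consistent Subset. For each separator vertex, it records a *promise*: the distance to the final solution and the colors seen at that distance. Coherent promises let the two sides of a separator be processed independently. The price is a factor of $n\cdot 3^{c}$ per separator vertex, where $c$ is the number of colors. Our separators can have arbitrarily many vertices, and Inverse Voronoi has $k$ colors, so we must reduce both factors.

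For the first, we let one promise serve a whole path. We promise the nearest sites of a constant number of apex vertices, remove these vertices and sites, and take the Voronoi diagram of what remains. This second diagram has a separator made of $O_H(\sqrt k)$ paths. It may be very different from the true diagram, but together with the apex promises it determines the true diagram on these paths.

For the second, we show that promises in Inverse Voronoi can be tested one color at a time and then glued together. Hence we never record which colors have already been witnessed.

**Broader Related Work.** Guessing the facility that serves a separator vertex is classical on trees; see Tamir [16]. Square-root exponents on minor-free graphs are known through bidimensionality [5] and pattern-sparse decompositions [14], which address solutions whose vertices interact over a bounded number of edges. For Steiner Tree on undirected planar graphs with polynomially bounded weights, time $n^{O(\sqrt k)}$ was obtained in [13].

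Several parts of our separator proof have close precedents. The dual graph in Lemma 8 is, in the plane, the Voronoi diagram used in [12]. For a single root, Lemmas 8 and 9 follow arguments of Eppstein [7], Grohe [10], and Dujmović, Morin and Wood [6]. Taking shortest paths after deleting apices is due to Abraham and Gavoille [1].

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$ and use $d$ for shortest-path distance. A minimum over the empty set is $\infty$. Running times omit a factor polynomial in the bit length of the input numbers.

**Voronoi Cells.** The *cell* of $o\in S$ is $\pi_S^{-1}(o)$. Write $o\preceq_v o'$ if $\pi_{\{o,o'\}}(v)=o$. This is a linear order on $\mathcal D$, and $\pi_S(v)$ is its minimum on $S$. In particular, nonempty subfamilies of proper families are proper.

**Observation 5.** *If $u$ lies on a shortest path from $v$ to $V(o)$ and $o\preceq_v o'$, then $o\preceq_u o'$. Hence $\pi_S(v)=o$ implies $\pi_S(u)=o$, and every cell of a proper family is connected.*

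*Proof.* The triangle inequality gives $d(u,o')-d(u,o)\ge d(v,o')-d(v,o)\ge0$. A tie at $u$ is therefore also a tie at $v$, and $o$ wins it. ∎

**Tree Decompositions.** The *torso* of a bag is the graph it induces, with its intersection with each adjacent bag made into a clique. We use the following standard facts [4].

- Every clique lies in a bag.
- The nodes whose bags meet a given connected set form a subtree.
- For every vertex set $P$ there is a bag $B$ such that each component of $G-B$ contains at most $|P|/2$ vertices of $P$.

An $N$-vertex graph of Euler genus $g$ has treewidth $O(\sqrt{(g+1)N})$; see [6]. An optimal tree decomposition with at most $n$ nodes can be computed in time $n^{\mathrm{tw}+O(1)}$ [2].

**The Structure Theorem.** A graph is *$h$-almost-embeddable* if it equals $G_0\cup G_1\cup\dots\cup G_p$ with $p\le h$, where:

- $G_0$ is embedded in a surface of Euler genus at most $h$, and the *vortices* $G_1,\dots,G_p$ are pairwise disjoint;
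- there are disjoint closed discs such that the $i$-th disc meets $G_0$ exactly in the *boundary vertices* $V(G_0)\cap V(G_i)=\{b_{i,1},b_{i,2},\dots\}$, which appear on its boundary in this order;
- $G_i$ has a path decomposition $(Y_{i,1},Y_{i,2},\dots)$ with $b_{i,j}\in Y_{i,j}$ and $|Y_{i,j}|\le h$.

**Theorem 6** (Robertson and Seymour [15]). *For every $H$ there is an $h\ge1$ such that every $H$-minor-free graph has a tree decomposition in which adjacent bags share at most $h$ vertices, and every torso becomes $h$-almost-embeddable after deleting at most $h$ vertices, called its apices.*

## 3 A Separator Theorem for Voronoi Diagrams

This section shows that every solution has a balanced separator on which its Voronoi diagram can be guessed cheaply.

**Theorem 7.** *Given a connected $H$-minor-free graph $G$, a family $\mathcal D$ of sites and $k\ge1$, one can compute in time $(n+|\mathcal D|)^{O_H(\sqrt k)}$ a list $\mathcal L_k$ of pairs $(X,W)$, where $X\subseteq V(G)$ and $W\subseteq\mathcal D$, with the following property. For every proper $S$ with $1\le|S|\le k$, some listed pair satisfies:*

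1. *$\pi_S(X)\subseteq W\subseteq S$;*
2. *each component of $G-X$ contains at most $k/2$ anchors of $S$.*

We first prove three lemmas that do not involve distances. In a *rooted forest*, each tree has one root, and a *root path* is the path from a vertex to the root of its tree.

**Lemma 8.** *Let $\Gamma$ be embedded in a surface of Euler genus $g$, and let $F$ be a rooted spanning forest of $\Gamma$ with $m\ge1$ roots. Then $\Gamma$ has a tree decomposition in which each bag is a union of $O(\sqrt{(g+1)(m+g)})$ root paths.*

*Proof.* Add vertices and edges to obtain a triangulation of the surface, and attach the new vertices to $F$ one at a time as leaves. Each new root path meets $V(\Gamma)$ in an old root path. We may therefore assume that $\Gamma$ is a triangulation.

Let $D$ be the dual graph without the edges dual to $F$. For a vertex $v$, let $F_v$ be the subtree of $F$ rooted at $v$, and let $\Phi(v)$ be the set of faces incident with a vertex of $F_v$.

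We claim that $\Phi(v)$ is connected in $D$. The boundary of a thin neighborhood of $F_v$ is a closed curve that visits exactly the faces in $\Phi(v)$. The only edge of $F$ that it crosses is the edge from $v$ to its parent, if there is one, and it crosses that edge once. Cutting the curve there gives a walk in $D$ through all of $\Phi(v)$.

Every face belongs to $\Phi(\rho)$ for some root $\rho$, and these sets intersect for adjacent trees. Thus $D$ is connected. Since $F$ has $|V(\Gamma)|-m$ edges, Euler's formula gives
$$|E(D)|-|V(D)|=m+g-2 .$$
Delete vertices of degree one and suppress vertices of degree two, keeping loops and parallel edges, until one vertex remains or all degrees are at least three. This preserves the difference above and embeddability in the surface. The result therefore has at most $2(m+g)$ vertices and treewidth $O(\sqrt{(g+1)(m+g)})$. Undoing the operations can raise the treewidth only up to two, so the same bound holds for $D$.

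In an optimal tree decomposition of $D$, replace each face by the root paths of its three vertices. A vertex $v$ now appears exactly in the bags that met $\Phi(v)$, and these form a subtree. Every edge lies on a face and hence in a bag. ∎

**Lemma 9.** *Let $\Gamma$ be a subgraph of an $h$-almost-embeddable graph, and let $F$ be a rooted spanning forest of $\Gamma$ with $m\ge1$ roots. Then $\Gamma$ has a tree decomposition in which each bag is covered by $O_h(\sqrt m)$ root paths.*

*Proof.* From $G_0,\dots,G_p$, delete all edges and all non-boundary vertices that are not in $\Gamma$. Inside the $i$-th disc, add a vertex $z_i$ adjacent to all $b_{i,j}$, and add all missing edges $b_{i,j}b_{i,j+1}$. This turns $G_0$ into a graph $G_0^+$ embedded in the same surface.

Define a spanning forest $F^+$ of $G_0^+$ as follows. Each $z_i$ is a root and is the parent of all $b_{i,j}$. Every other vertex keeps its parent from $F$, or remains a root. Such a vertex is in no vortex, so the edge to its parent lies in $G_0$. The forest $F^+$ has at most $m+h$ roots. Each of its root paths contains at most one boundary vertex, and its vertices in $\Gamma$ lie on one root path of $F$.

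Apply Lemma 8 to $G_0^+$ and $F^+$. Then, simultaneously for all $i,j$, add $Y_{i,j}$ to each bag containing $b_{i,j}$. This covers all vortex edges. For a vertex $v$ of a vortex $G_i$, the set $\{b_{i,j}:v\in Y_{i,j}\}$ is connected in $G_0^+$, and it contains $v$ if $v$ is a boundary vertex. The bags that now contain $v$ are exactly those that met this set, so they form a subtree.

Finally, restrict all bags to $V(\Gamma)$. Each root path in a bag has brought in at most $h$ further vertices, and we cover each of these by its own root path. ∎

The order of quantifiers in the next lemma matters: the set $A$ is fixed before the forest is chosen.

**Lemma 10.** *Let $G$ be $H$-minor-free, let $h$ be as in Theorem 6, and let $P\subseteq V(G)$ have size at most $k$. There is a set $A$ of at most $h$ vertices with the following property. Let $F$ be any rooted forest in $G-A$ that has its roots in $P$ and spans every component of $G-A$ containing a root. Then one can delete $A$ and $O_h(\sqrt k)$ root paths of $F$ so that each remaining component of $G$ contains at most $k/2$ roots.*

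*Proof.* In the decomposition from Theorem 6, choose a bag $B$ such that each component of $G-B$ contains at most $k/2$ vertices of $P$. Let $A\subseteq B$ be the set of its apices.

Given $F$, let $G'=G[V(F)]$, which is a union of components of $G-A$. We call the components of $G'-B$ *pockets*. A pocket $K$ is a component of $G-B$, so it contains at most $k/2$ roots. Its neighborhood $N(K)$ in $G'$ lies in the intersection of $B$ with one adjacent bag, so $|N(K)|\le h$. If $G'$ avoids $B$, deleting $A$ suffices. Assume that it does not.

**Passing to the torso.** Obtain $\Gamma$ from $G'[B\cap V(G')]$ by making each $N(K)$ a clique. This is a subgraph of the torso of $B$ minus $A$. Define a spanning forest $F'$ of $\Gamma$ by giving each vertex, as its parent, its first proper $F$-ancestor in $B$. The two are adjacent in $\Gamma$, because the $F$-path between them is an edge or runs through one pocket.

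A root of $F'$ is either a root of $F$ or a neighbor of a pocket containing a root of $F$. Hence $F'$ has at most $hk$ roots. Each root path of $F'$ has its vertices on a root path of $F$. By Lemma 9, $\Gamma$ has a tree decomposition, on a tree $T$, whose bags are each covered by $O_h(\sqrt k)$ root paths of $F$.

**Choosing a bag.** Assign each root of $F$ in $B$ to a node whose bag contains it. Assign the roots in each pocket $K$ to a node whose bag contains the clique $N(K)$. Choose a node $t$ such that each component of $T-t$ receives at most $k/2$ roots, and let $\beta$ be its bag.

Consider a component $C$ of $G'-\beta$. If $C$ avoids $B$, then it is a pocket. Otherwise $C\cap B$ is connected in $\Gamma-\beta$, so all bags meeting it belong to one component $T'$ of $T-t$. Each pocket in $C$ has a neighbor in $C\cap B$, so all roots in $C$ are assigned to $T'$. In both cases $C$ contains at most $k/2$ roots. It thus suffices to delete $A$ and the root paths covering $\beta$. ∎

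*Proof of Theorem 7.* For a vertex set $A$ and a site $o$ disjoint from it, let $T_{A,o}$ be a spanning tree, rooted at $r(o)$, of the component of $G-A$ containing $V(o)$. We require that it contains a spanning tree of $G[V(o)]$. The parent of every vertex outside $V(o)$ is its successor on a shortest path to $V(o)$ in $G-A$. We fix one such tree by a deterministic polynomial-time rule.

**The list.** Enumerate all choices of:

- a set $A$ of at most $h$ vertices;
- a set $W_0$ of at most $h$ sites;
- pairs $(v_1,o_1),\dots,(v_\ell,o_\ell)$ such that $o_j$ avoids $A$ and $v_j$ lies in $T_{A,o_j}$, where $\ell$ is at most the $O_h(\sqrt k)$ bound of Lemma 10.

For each choice, output $W=W_0\cup\{o_1,\dots,o_\ell\}$ and the set $X$ consisting of $A$, the anchors of $W_0$, and the root path of each $v_j$ in $T_{A,o_j}$. This takes the claimed time, and the decomposition of Theorem 6 is never computed.

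**Correctness.** Fix $S$, and obtain $A$ by applying Lemma 10 to the anchors of $S$. Put $W_0=\pi_S(A)$ and $S'=S\setminus W_0$. The cells of the sites in $S'$ avoid $A$, and by properness so do these sites. Let $\pi'$ assign nearest sites of $S'$ with respect to distances in $G-A$. It is defined on the components of $G-A$ that contain a site of $S'$. We have
$$\pi_S(v)\in S'\quad\Longrightarrow\quad \pi'(v)=\pi_S(v). \tag{1}$$
Indeed, a shortest path from $v$ to $\pi_S(v)$ stays in the cell of that site by Observation 5, and thus avoids $A$. Deleting $A$ preserves this distance and decreases no other.

Give each vertex $v$ in the domain of $\pi'$ its parent in $T_{A,\pi'(v)}$, if it has one. The parent has the same value of $\pi'$. For $v\in V(\pi'(v))$ this follows from (1) and properness, and otherwise from Observation 5 in $G-A$. We obtain a forest $F$ as in Lemma 10, whose roots are the anchors of $S'$. The root path of $v$ in $F$ equals its root path in $T_{A,\pi'(v)}$.

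Let $v_1,\dots,v_\ell$ be the starting vertices of the paths given by Lemma 10, and put $o_j=\pi'(v_j)$. Consider the resulting pair $(X,W)$. Every anchor of $S$ outside $X$ is a root of $F$, which proves the second property. For the first, $\pi_S$ maps $A$ and the anchors of $W_0$ into $W_0$. If $x$ is on the $j$-th path, then $\pi'(x)=o_j$, so (1) gives $\pi_S(x)\in W_0\cup\{o_j\}$. ∎

## 4 A Square-Root Algorithm for Voronoi Selection

The algorithm promises a nearest site to each separator vertex. We first show that such promises can be verified edge by edge. Borrowing the term from [9], call a map $\pi\colon V(G)\to\mathcal D$ *coherent* if every ordered pair $u,v$ of adjacent vertices satisfies:

- (i) $\pi(v)\preceq_v\pi(u)$;
- (ii) if $u,v\in V(\pi(u))$, then $\pi(v)=\pi(u)$.

A vertex $v$ is a *head* of $\pi$ if $v=r(\pi(v))$.

**Lemma 11.** *A map $\pi$ is coherent if and only if $\pi=\pi_S$ for a proper family $S$. In that case $\pi$ has exactly $|S|$ heads.*

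*Proof.* If $S$ is proper, then $\pi_S$ is coherent, and its heads are the pairwise distinct anchors of $S$.

Conversely, let $\pi$ be coherent with image $S$. Suppose that $\pi(v)=o$ and $v\notin V(o)$, and let $u$ follow $v$ on a shortest path to $V(o)$. Condition (i) gives $o\preceq_v\pi(u)$, so $o\preceq_u\pi(u)$ by Observation 5. It also gives $\pi(u)\preceq_u o$, and hence $\pi(u)=o$. Continuing along the path, we find a vertex of $V(o)$ mapped to $o$. By (ii) and connectivity, all of $V(o)$ is mapped to $o$.

Now take any vertex $v$, put $o=\pi_S(v)$, and follow a shortest path from $V(o)$ to $v$. Its first vertex is mapped to $o$. At each of its vertices, $o$ is the most preferred site of $S$, by Observation 5. Thus (i) propagates the value $o$ along the path, and $\pi(v)=o$. Hence $\pi=\pi_S$, and $S$ is proper by the previous paragraph. ∎

*Proof of Theorem 1.* Set the cost of each pair of sites that violates (i) or (ii) on an edge to $\infty$. By Lemma 11, it remains to find a cheapest map $V(G)\to\mathcal D$ with exactly $k$ heads. Put $\mathcal L_0=\varnothing$ and $\mathcal L_b^+=\mathcal L_b\cup\{(V(G),\varnothing)\}$.

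**Subproblems.** A call $\mathrm{Solve}(Z,\pi,C,b)$ receives a promise $\pi\colon Z\to\mathcal D$, a component $C$ of $G-Z$ and an integer $b\ge0$. The cost of an extension of $\pi$ to $C$ counts the vertices of $C$ and the edges with an end in $C$. For each $j\le k$, the call returns the cheapest extension it finds with exactly $j$ heads in $C$. The initial call is $\mathrm{Solve}(\varnothing,\varnothing,V(G),k)$.

**Recursion.** For each $(X,W)\in\mathcal L_b^+$ with $W\cup\pi(Z)\ne\varnothing$, do the following.

1. Extend the promise to $Z'=Z\cup(X\cap C)$ by mapping each $x\in X\cap C$ to $\pi_{W\cup\pi(Z)}(x)$.
2. Recurse on each component of $G[C]-X$, with the extended promise and parameter $\lfloor b/2\rfloor$.
3. Combine the returned tables, and add the heads and costs determined in step 1.

The components in step 2 are components of $G-Z'$, and no edge joins two of them. Costs and numbers of heads therefore add up, so step 3 is a sequence of $(\min,+)$-convolutions.

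**Correctness.** Every returned entry is an actual extension with its true cost, which gives soundness.

For completeness, let $S$ be proper of size $k$. Suppose that $\pi=\pi_S|_Z$ and that $C$ contains $j\le b$ anchors of $S$. We show by induction on $b$ that entry $j$ costs no more than $\pi_S|_C$.

Let $S_C$ consist of the sites of $S$ anchored in $C$. Cells are connected, so a cell that meets $C$ either has its anchor in $C$ or meets $Z$. Thus
$$\pi_S(C)\subseteq S_C\cup\pi(Z).$$
If $S_C=\varnothing$, the pair $(V(G),\varnothing)$ produces exactly $\pi_S|_C$. This includes the case $b=0$.

Otherwise, take the pair $(X,W)\in\mathcal L_b$ that Theorem 7 provides for $S_C$. For $x\in X\cap C$, either $\pi_S(x)\in\pi(Z)$ or $\pi_S(x)=\pi_{S_C}(x)\in W$. Since $W\cup\pi(Z)\subseteq S$, step 1 maps $x$ to $\pi_S(x)$. Each remaining component contains at most $\lfloor b/2\rfloor$ anchors, so the induction hypothesis applies to it.

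**Runtime.** Let $N=n+|\mathcal D|$. A call with $b\ge1$ performs $N^{O_H(\sqrt b)}$ operations and recursive calls, and a call with $b=0$ takes polynomial time. The bound follows from $\sum_{i\ge0}\sqrt{k/2^i}=O(\sqrt k)$. ∎

*Proof of Corollary 2.* Unspecified costs and offsets are zero. When the number of sites is only bounded from above, we try all smaller numbers as well. A price for selecting $o$ can be added to $c_{r(o)}(o)$.

(a) Use single-vertex sites, with $c_v(o)=d(v,o)$ for $k$-Median and $c_v(o)=d(v,o)^2$ for $k$-Means. For $k$-Center, try each of the at most $n^2$ possible radii, and give cost $\infty$ to assignments that exceed it.

(b) Give each center its negated radius as offset. Put $c_v(o)=-1$ if $d(v,o)\le0$. A center that does not own its vertex has an empty cell by Observation 5 and can be dropped, so proper families suffice.

(c) Use single-vertex sites, and forbid the ends of an edge from receiving distinct sites at distance less than $\delta$. Suppose that two selected sites $s,t$ are closer than $\delta$. A shortest $s$–$t$ path has consecutive vertices $u,v$ in different cells. Their sites are at distance at most $d(s,u)+d(u,v)+d(v,t)<\delta$, so the violation is detected.

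(d) Use the given sets as sites, with their negated weights as prices.

(e) It suffices to treat the directed problem, in which a root $\rho$ must reach all terminals and arc weights are nonnegative. Delete vertices not reachable from $\rho$, scale the weights to integers, and add $2^{-j}$ to the $j$-th arc. A new optimum is also an old optimum, and shortest directed paths $P_{uv}$ are now unique.

We work in the underlying graph with unit lengths. There is a free site $\{\rho\}$ of *level* $0$. For each path $P_{uv}$ with $u\ne v$ and each $i\in[2k]$, there is a site $(u,v,i)$ of level $i$. Its vertex set is $V(P_{uv})\setminus\{u\}$, its anchor is $v$, and its price is the weight of $P_{uv}$. Infinite costs enforce two rules:

- Every terminal $t$ lies in $V(\pi(t))$.
- If the second vertex of $P_{uv}$ is mapped to $(u,v,i)$, then $u\in V(\pi(u))$ and $\pi(u)$ has level less than $i$.

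By induction on the level, the paths of any finite-cost family connect $\rho$ to all vertices of its sites, and hence to all terminals.

Conversely, an optimal arborescence has at most $2k$ *key vertices*, namely the root, the terminals and the branching vertices. By optimality, the paths between consecutive key vertices are shortest paths. Number them by depth and add the site $\{\rho\}$. This gives at most $2k$ disjoint sites that obey both rules, and their total price is the weight of the arborescence. ∎

## 5 Algorithms for Inverse Voronoi

Theorem 1 does not directly apply to Inverse Voronoi, because a vertex may have to be equidistant from many sites. We therefore use the richer promises of [9], with one color per cell.

Let $R(v)=\{i:v\in U_i\}$, and call $U_i^\circ=\{v:R(v)=\{i\}\}$ the *interior* of $U_i$. In a solution the sites are distinct, so $s_i\in U_i^\circ$. Moreover, a shortest path from a vertex of $U_i^\circ$ to $s_i$ stays in $U_i^\circ$, by the inequality in the proof of Observation 5. We may thus reject unless all interiors are nonempty and connected. In particular, $k\le n$.

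A *placement* is a tuple $s\in U_1^\circ\times\dots\times U_k^\circ$. The *view* of $v$ under $s$ is the triple $(f_s(v),R_s(v),p_s(v))$, where
$$f_s(v)=\min_i d(v,s_i),\qquad R_s(v)=\{i:d(v,s_i)=f_s(v)\},$$
and $p_s(v)=s_i$ if $v\in U_i^\circ$. If $v$ is in no interior, the third entry is blank. We say that $s$ *satisfies* $v$ if $R_s(v)=R(v)$. The solutions are the placements that satisfy all vertices.

A *promise* on a set $Z$ prescribes a view $(f(z),R(z),p(z))$ for each $z\in Z$. A placement *keeps* the promise if it has these views, and the promise is *feasible* if some placement keeps it.

**Lemma 12.** *Feasibility can be tested in polynomial time. There are at most $n^{|Z|}$ feasible promises on $Z$, and they can be listed in time $n^{|Z|+O(1)}$.*

*Proof.* Each $R(z)$ is nonempty. Hence $s$ keeps the promise if and only if, for every $i$:

- $d(z,s_i)=f(z)$ for all $z\in Z\cap U_i$;
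- $d(z,s_i)>f(z)$ for all $z\in Z\setminus U_i$;
- $s_i=p(z)$ for all $z\in Z\cap U_i^\circ$.

We can therefore search for each $s_i$ separately. In a feasible promise, $p(z)$ determines $f(z)$ if $z$ is in an interior. Otherwise $f(z)$ is one of the at most $n$ distances from $z$. This leaves at most $n$ options per vertex. ∎

A *separation* is a pair $(P,Q)$ with $P\cup Q=V(G)$ and no edge between $P\setminus Q$ and $Q\setminus P$.

**Lemma 13.** *Let $(P,Q)$ be a separation, and let $s,t$ be placements with the same views on $Z=P\cap Q$. Then some placement has the views of $s$ on $P$ and the views of $t$ on $Q$.*

*Proof.* Put $y_i=s_i$ if $U_i^\circ$ meets $P$, and $y_i=t_i$ if it meets $Q$. If it meets both, then by connectivity it meets $Z$, and the third entry of the view gives $s_i=t_i$. Thus $y$ is well defined.

By symmetry, it suffices to consider $v\in P$. Clearly $p_y(v)=p_s(v)$. For the other two entries, we show that for every $i$,
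$$d(v,y_i)\ge f_s(v),\quad\text{with equality if and only if } i\in R_s(v). \tag{2}$$
This is immediate if $y_i=s_i$. Otherwise $y_i=t_i$, and both $s_i$ and $t_i$ lie in $Q\setminus P$. Since $f_s=f_t$ on $Z$, each $x\in\{s_i,t_i\}$ satisfies
$$d(v,x)=\min_{z\in Z}\bigl(d(v,z)+d(z,x)\bigr)\ \ge\ \min_{z\in Z}\bigl(d(v,z)+f_s(z)\bigr)\ \ge\ f_s(v).$$
Equality holds throughout exactly when some $z\in Z$ has $d(v,z)+f_s(z)=f_s(v)$ and $d(z,x)=f_s(z)$. For either choice of $x$, the last equation says that $i\in R_s(z)=R_t(z)$. So equality holds for $t_i$ if and only if it holds for $s_i$, which proves (2). ∎

*Proof of Theorem 3(a).* Compute an optimal tree decomposition and root it. Let $B_\tau$ be the bag of a node $\tau$, and let $V_\tau$ be the union of the bags in its subtree.

Working from the leaves upward, we *retain* a promise on $B_\tau$ if it is feasible and, for each child $\tau'$, it agrees on $B_\tau\cap B_{\tau'}$ with a promise retained at $\tau'$. By Lemma 12, and by sorting the restrictions of the retained promises, this takes time $n^{\mathrm{tw}+O(1)}$.

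We claim that a promise is retained at $\tau$ if and only if some placement keeps it and satisfies all of $V_\tau$. Given such a placement, its views on the bags of the children are retained by induction, and hence so is the promise.

Conversely, start with any placement that keeps a retained promise, and process the children in turn. For a child $\tau'$, induction gives a placement that satisfies $V_{\tau'}$ and has the promised views on $B_\tau\cap B_{\tau'}$. Glue it to the current placement by Lemma 13, with $Q=V_{\tau'}$ and $P=V(G)\setminus(V_{\tau'}\setminus B_\tau)$. The result satisfies $V_{\tau'}$. It also preserves the views on $B_\tau$ and on the subtrees of the other children, all of which lie in $P$.

We accept if and only if a promise is retained at the root. ∎

*Proof of Theorem 3(b).* We use the lists $\mathcal L_b^+$ from Section 4, for the family of all single-vertex sites with offset zero.

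**Recursion.** A call $\mathrm{Test}(Z,\sigma,C,b)$ receives a feasible promise $\sigma$ on $Z$, a component $C$ of $G-Z$ and an integer $b\ge0$. For each $(X,W)\in\mathcal L_b^+$, it extends the promise to all $x\in X\cap C$ by setting
$$f(x)=\min\Bigl\{d(x,W),\ \min_{z\in Z}\bigl(d(x,z)+f(z)\bigr)\Bigr\}. \tag{3}$$
If $x\in U_i^\circ$, then $p(x)$ is copied from a vertex of $Z\cap U_i^\circ$ when there is one. Otherwise $p(x)$ is the unique vertex of $W\cap U_i^\circ$, and the pair is skipped if this set is not a singleton.

The call accepts if, for some pair, the extended promise is feasible and the recursive calls on all components of $G[C]-X$ accept with parameter $\lfloor b/2\rfloor$. The initial call is $\mathrm{Test}(\varnothing,\varnothing,V(G),k)$. The running time is $n^{O_H(\sqrt k)}$, as in Theorem 1.

**Soundness.** We show by induction that if a call accepts, then some placement keeps $\sigma$ and satisfies $C$. Start with a placement that keeps the extended promise. For each component $C'$ of $G[C]-X$, induction gives a placement that keeps the same promise and satisfies $C'$. The two agree on $N(C')$, so Lemma 13 glues them along $(V(G)\setminus C',\,C'\cup N(C'))$. This changes no view outside $C'$. After all components are processed, $C$ is satisfied.

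**Completeness.** Suppose that a solution $s$ keeps $\sigma$ and that the set $S_C$ of its sites in $C$ has size at most $b$. We show by induction on $b$ that the call accepts. Take the pair that Theorem 7 provides for $S_C$, or $(V(G),\varnothing)$ if $S_C$ is empty.

For $x\in X\cap C$ we have $d(x,W)=d(x,S_C)$, and every path from $x$ to a site outside $C$ meets $Z$. Hence (3) equals $f_s(x)$.

Now let $x\in U_i^\circ$. If $U_i^\circ$ meets $Z$, the copied value is $s_i$. Otherwise $U_i^\circ\subseteq C$, so $s_i\in S_C$. As $s_i$ is the unique site nearest to $x$, it belongs to $W$, and no other site lies in $U_i^\circ$. Again $p(x)=s_i$.

Thus $s$ keeps the extended promise. Each remaining component contains at most $\lfloor b/2\rfloor$ sites, so all recursive calls accept. ∎

## 6 Optimality via Matching Lower Bounds

We reduce from two problems that, under the ETH, have no $\varphi(q)\cdot m^{o(q)}$ algorithm [4, Chapter 14].

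- In **Multicolored Independent Set**, a graph has $q$ vertex classes $\{v^i_1,\dots,v^i_m\}$. One must choose a vertex from each class so that the chosen vertices are pairwise nonadjacent.
- In **Grid Tiling**, sets $S_{i,j}\subseteq[m]^2$ are given for $i,j\in[q]$. One must choose $(\alpha_{i,j},\beta_{i,j})\in S_{i,j}$ so that $\alpha_{i,j}=\alpha_{i+1,j}$ and $\beta_{i,j}=\beta_{i,j+1}$ whenever these are defined.

The first reduction reuses the selection and conflict gadgets from the weighted lower bound of [9]. The change is that a conflict vertex is attached to the two terminals of one class and directly to a selector of the other.

*Proof of Theorem 4(a).*

**Construction.** Put $L=2m+1$ and create a vertex $g$. For each class $i$, create vertices $a_i,b_i,b_i'$ and *selectors* $w^i_1,\dots,w^i_m$. Join $a_i$ to $g$ and to all $w^i_j$ by edges of length $L$. Join $w^i_j$ to $b_i$ and $b_i'$ by edges of lengths $j$ and $m+1-j$, respectively.

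For each edge $e=v^i_jv^{i'}_{j'}$ with $i<i'$, create a vertex $x_e$. Join it to $b_i$, $b_i'$ and $w^{i'}_{j'}$ by edges of lengths $L-j$, $m+j$ and $L$, respectively.

Let $Q_i$ consist of $b_i$, $b_i'$ and their neighbors. The cells are $U_0=\{g,a_1,\dots,a_q\}$ and $U_i=Q_i\cup\{a_i\}$, so $k=q+1$. Deleting $g$ and all $a_i,b_i,b_i'$ leaves a forest of stars, so the treewidth is $O(q)$.

**Distances.** We have $d(b_i,w^i_\ell)=\ell$ and $d(b_i',w^i_\ell)=m+1-\ell$, since all other routes are longer than $m$. For $e$ as above, this gives
$$d(x_e,w^i_\ell)=L-|\ell-j|. \tag{4}$$

**Correctness: Independent Set → Inverse Voronoi.** Choose $g$ and the selectors of a multicolored independent set as sites. The vertex $a_i$ is nearest to exactly $g$ and the site in $Q_i$.

Every edge leaving $Q_i$ has length $L$. The selectors in $Q_i$ and the vertices $b_i,b_i'$ are within distance $m+1<L$ of the site in $Q_i$, so it is their unique nearest site. By (4), the same holds for $x_e$, unless both $w^i_j$ and $w^{i'}_{j'}$ are sites. Independence excludes this case.

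**Correctness: Inverse Voronoi → Independent Set.** As $U_0^\circ=\{g\}$, we have $s_0=g$. From $a_i\in U_0\cap U_i$ we get $d(a_i,s_i)=L$, so $s_i$ is a selector of class $i$. If both ends of an edge $e$ were selected, (4) would give $d(x_e,s_i)=L\ge d(x_e,s_{i'})$. This contradicts $x_e\in U_i^\circ$. ∎

*Proof of Theorem 4(b).*

**Construction.** Put $M=2m$. For each $(i,j)\in[q]^2$, create a grid $\Gamma_{i,j}$ on $[m]^2$ with unit edge lengths. To each of its vertices in $S_{i,j}$, attach a leaf, called a *tip*, by an edge of length $M$. Attach a vertex $y_{i,j}$ to the corner $(1,1)$ by an edge of length $M$. Attach two leaves, called *guards*, to $y_{i,j}$ by edges of length $2M-1$.

Let $\varepsilon_i=m$ for odd $i$ and $\varepsilon_i=1$ for even $i$. Between $\Gamma_{i,j}$ and $\Gamma_{i+1,j}$, create a *port*. Join it by edges of length $M$ to all vertices of these two grids whose first coordinate is $\varepsilon_i$. Likewise, create a port between $\Gamma_{i,j}$ and $\Gamma_{i,j+1}$ for the vertices whose second coordinate is $\varepsilon_j$.

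The graph is planar: draw $\Gamma_{i,j}$ at position $(i,j)$, reversing its first axis when $i$ is even and its second axis when $j$ is even.

For each $(i,j)$ there are three cells, so $k=3q^2$. The cell $U_{i,j}$ consists of $\Gamma_{i,j}$, its tips and its adjacent ports. Each of the other two consists of $y_{i,j}$ and one of its guards.

**Distances.** Consider the port between $\Gamma_{i,j}$ and $\Gamma_{i+1,j}$. Its distance to a tip at $(\alpha,\beta)$ in either grid is $2M+|\alpha-\varepsilon_i|<3M$, because any route leaving that grid uses at least three edges of length $M$. Two tips, one from each grid, are thus equidistant from the port if and only if their first coordinates agree. The other ports compare second coordinates in the same way.

**Correctness: Grid Tiling → Inverse Voronoi.** Choose all guards and the tips of a tiling as sites. Each site is its own unique nearest site, and the remaining vertices behave as follows.

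- A grid vertex is at distance less than $2M$ from the chosen tip of its grid, and at least $3M-1$ from all other sites.
- An unchosen tip has the same nearest site as its neighbor.
- A port is equidistant from the chosen tips of its two grids, and at distance more than $3M$ from all other sites.
- The vertex $y_{i,j}$ is at distance $2M-1$ from its guards, and at least $2M$ from all other sites.

**Correctness: Inverse Voronoi → Grid Tiling.** Each guard is the only interior vertex of its cell, and is hence a site. Since $y_{i,j}\notin U_{i,j}$, the site of $U_{i,j}$ is at distance more than $2M-1$ from $y_{i,j}$. All vertices of $\Gamma_{i,j}$ are within distance $2M-2$ of $y_{i,j}$, and ports are not interior. The site is therefore a tip. Each port lies in both adjacent cells and so is equidistant from their sites. Hence the chosen tips form a tiling. ∎

## 7 Concluding Remarks

The square-root exponent for Voronoi problems holds under every excluded minor, and for the inverse problem it survives arbitrary overlaps between cells. Our proof gives an exponent of $O(h^2\sqrt k)$, where $h$ is the constant of Theorem 6. We do not know the optimal dependence on $H$, and a proof of Theorem 7 that avoids the structure theorem could help to determine it. Our objectives are also sums of vertex and edge terms. It remains to be seen which constraints on entire cells, such as capacities, allow the same running time.
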